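\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Zon-Cohen singularity in anharmonic potentials: joint limit, zero inverse temperature, and exact prefactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat dissipated by overdamped Brownian particles dragged by an anharmonic potential. For a periodic potential, we prove a large deviation principle in every joint limit of large depth and large observation time. The rate function has five branches and interpolates between the ordinary and the extended fluctuation theorem. For a superlinear trap in any dimension with a discrete relaxation spectrum, we give a necessary and sufficient condition for the van Zon-Cohen rate function. We also obtain the heat distribution with its exact prefactor, uniformly across both singular points. Beyond a singular point, one end of the trajectory is spread over a thin energy shell at zero inverse temperature. Finally, we show that superlinear growth alone, which was proposed as sufficient for the extended theorem, is not sufficient.
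\end{abstract}

\maketitle

\section{Introduction}

The fluctuation theorem of the 1990s relates the probabilities of opposite values of the entropy production \cite{ECM,GC,LS}. Its standard test case is a colloidal particle dragged by an optical trap. For a harmonic trap, van Zon and Cohen showed that the work $W_t$ satisfies the theorem while the heat $Q_t$ does not \cite{ZC}. The two differ by the change of the potential energy, which is unbounded. As a result, the cumulant generating function of $Q_t$ is singular at two values of the biasing field. The rate function acquires linear branches, and an extended fluctuation theorem replaces the ordinary one.

Two works carry this picture to anharmonic potentials. Baiesi, Jacobs, Maes, and Skantzos \cite{BJMS} argued, without a full proof, that the extended theorem holds when $U(x)\ge|x|^{1+\epsilon}$. They assumed that the work and the initial and final energies are independent in the large deviation sense. Nemoto \cite{Nemoto} treated a periodic potential of large period $2L$ by a boundary layer analysis. He found a universal quadratic cumulant generating function when $t\to\infty$ is taken first. He also found that the biased distributions are canonical to logarithmic accuracy, and that the limits $t\to\infty$ and $L\to\infty$ do not commute when their inverse temperature is negative. Neither work gives prefactors or treats a depth comparable to the observation time. See Ref.~\cite{Farago} for an earlier universality argument concerning the injected power.

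Rigorous results are available for related problems. Jak\v{s}i\'c, Pillet, and Shirikyan \cite{JPS} proved extended fluctuation theorems for harmonic networks, and described the nonlinear problem as largely open. For nonlinear diffusions, Bertini and Di Ges\`u \cite{BD} treated the work of a bounded force. Raqu\'epas \cite{Raq} allowed unbounded boundary terms and obtained a local large deviation principle, which does not reach the linear branches. Recently, Ge \cite{Ge} proved a full principle for the total entropy production of a stationary diffusion. That functional vanishes for a trap seen from the moving frame, so the theorem does not cover the heat.

In this paper, we prove the independence assumed in Ref.~\cite{BJMS} under explicit conditions, and we show that it fails without them. We obtain the rate function of the heat for every value of the ratio of depth to time. The two orders of limits in Ref.~\cite{Nemoto} correspond to the extreme values of this ratio. We then go beyond logarithmic accuracy and determine the probabilities up to a factor $1+o(1)$.

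Section~\ref{setup} defines the model. Section~\ref{results} states the results, and Section~\ref{derivation} proves them with the help of three appendices. Section~\ref{remarks} contains remarks. The friction constant, the temperature of the solvent, and $k_{\rm B}$ are set to one.

\section{Set up}
\label{setup}

\subsection{Model}

The potential moves with a constant velocity $-v\neq0$. In the moving frame, the position obeys
\begin{equation}
dY_t=[v-\nabla U(Y_t)]\,dt+\sqrt2\,dB_t ,
\label{sde}
\end{equation}
where $B_t$ is a standard Brownian motion. The work and the heat are
\begin{equation}
W_t=\int_0^t v\cdot\nabla U(Y_s)\,ds,\qquad Q_t=W_t+U(Y_0)-U(Y_t).
\end{equation}
We consider two geometries.

In the \emph{trap}, $Y_t\in\mathbb R^d$ with $d$ arbitrary. This includes several interacting particles in a common trap, since $U$ may contain their interaction.

On the \emph{ring}, which is the model of Ref.~\cite{Nemoto}, $d=1$ and $U$ is even. We restrict $U$ to $[-L,L]$ and identify the two ends. We let $L=L(t)\to\infty$ in such a way that
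\begin{equation}
U(L)/t\to\theta\in[0,\infty].
\end{equation}
For the trap we set $\theta=\infty$.

\subsection{Conditions on the potential and the initial distribution}

Let $m(dy)=e^{-U(y)}dy$. We write $(f,g)=\int fg\,dm$, and $\|\cdot\|$ for the norm of $L^2(m)$. We use three conditions.
\begin{itemize}
\item[(A1)] $U\in C^2$, $U\ge0$, and $U(y)/|y|\to\infty$ as $|y|\to\infty$.
\item[(A2)] For every $\epsilon>0$ there is $R$ such that $\int_{|y|>R}|u|^2dm\le\epsilon(\|\nabla u\|^2+\|u\|^2)$ for all $u\in H^1(m)$.
\item[(A3)] For every $\epsilon>0$, $\log{\rm vol}\{E<U<(1+\epsilon)E\}=o(E)$ as $E\to\infty$.
\end{itemize}
Condition (A2) says that $H^1(m)$ is compactly embedded in $L^2(m)$, that is, that the relaxation spectrum is discrete. It follows from
\begin{equation}
y\cdot\nabla U(y)/|y|\to\infty\qquad(|y|\to\infty),
\label{force}
\end{equation}
as shown in Appendix~\ref{appA}. This is the condition of Ref.~\cite{Nemoto}, and we always assume it on the ring. Condition (A3) holds if $\log(1+|\nabla U|)=o(U)$, because the shell then contains a ball of radius $e^{-o(E)}$. For example, every nonnegative polynomial satisfying (\ref{force}) meets all three conditions, whatever its number of wells.

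The density $p$ of $Y_0$ may depend on $t$ and $L$. We assume throughout that there is $\beta'>0$ such that, for every $\epsilon>0$,
\begin{equation}
|\log p(y)+\beta'U(y)|\le\epsilon U(y)+C_\epsilon ,
\label{init}
\end{equation}
with $C_\epsilon$ independent of $t$ and $L$. This includes the stationary distribution at any inverse temperature $\beta'$ and velocity $v'$, in both geometries (Appendix~\ref{appA}).

\subsection{Notation and biased process}

We set $\sigma=|v|^2$, $q_+=\sigma(1+2\beta')$, and
\begin{gather}
\lambda(z)=\sigma z(1+z),\qquad I_0(w)=\frac{(w-\sigma)^2}{4\sigma},\qquad v_z=(1+2z)v,\\
U_\pm(y)=U(y)\pm v\cdot y,\qquad Z(u)=\int_{\mathbb R^d}e^{-U(y)+u\cdot y}dy,\qquad
\varphi_t(x)=\frac{e^{-x^2/(4\sigma t)}}{\sqrt{4\pi\sigma t}} .
\end{gather}
The function $I_0$ is the Legendre transform of $\lambda$. In the trap, (\ref{sde}) gives $W_t=\sigma t+\sqrt2\,v\cdot B_t-v\cdot(Y_t-Y_0)$. Hence, for real $h$ and any path functional $F\ge0$, Girsanov's theorem gives
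\begin{equation}
\E[e^{hW_t}F]=e^{t\lambda(h)}\,\E^{v_h}[e^{-hv\cdot(Y_t-Y_0)}F],
\label{girs}
\end{equation}
where the superscript means that $v$ is replaced by $v_h$ in (\ref{sde}).

\section{Results}
\label{results}

The first result concerns the joint limit. We abbreviate ``large deviation principle with speed $t$'' to LDP.

\medskip\noindent
{\bf Result 1.} {\it Assume (A1)--(A3). In both geometries, $(W_t,U(Y_0),U(Y_t))/t$ satisfies an LDP with the good rate function
\begin{equation}
I_0(w)+\beta'a+b\quad\text{for }0\le a,b\le\theta,\qquad+\infty\quad\text{otherwise}.
\label{triple}
\end{equation}
The heat $Q_t/t$ satisfies an LDP with the rate function
\begin{equation}
I_\theta(q)=\begin{cases}
I_0(q+\theta)+\theta, & q\le-\sigma-\theta,\\
-q, & -\sigma-\theta\le q\le-\sigma,\\
I_0(q), & -\sigma\le q\le q_+,\\
\beta'q-\lambda(\beta'), & q_+\le q\le q_++\theta,\\
I_0(q-\theta)+\beta'\theta, & q\ge q_++\theta .
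\end{cases}
\label{five}
\end{equation}
Given $|Q_t/t-q|<\eta$, as $t\to\infty$ and then $\eta\to0$, the triple concentrates at
\begin{equation}
a_*=\min\{\theta,(q-q_+)_+\},\qquad b_*=\min\{\theta,(-\sigma-q)_+\},\qquad w_*=q-a_*+b_* .
\label{star}
\end{equation}
If $\theta<\infty$, then for all real $h_w$ and $h_q$,
\begin{equation}
\lim_{t\to\infty}\frac1t\log\E\,e^{h_wW_t+h_qQ_t}=\lambda(h_w+h_q)+\theta\,(h_q-\beta')_++\theta\,(-1-h_q)_+ .
\label{cgf}
\end{equation}}

For $\theta=0$, (\ref{cgf}) is the quadratic function of Ref.~\cite{Nemoto}. For $\theta=\infty$ and $\beta'=1$, (\ref{five}) is the van Zon-Cohen rate function.

The second result gives the exact asymptotics. For given $q$, let $h$ be the point of $[-1,\beta']$ closest to $(q-\sigma)/(2\sigma)$. Then $I_\infty(q)=hq-\lambda(h)$. We set $E_t=t[q-\sigma(1+2h)]$, which vanishes for $-\sigma\le q\le q_+$. We define the measure
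\begin{equation}
\mu_t(dy_0\,dy)=p(y_0)e^{hU_+(y_0)}\;e^{-(1+h)U_-(y)}\;\varphi_t\big(E_t-U_+(y_0)+U_-(y)\big)\,dy_0\,dy
\label{mu}
\end{equation}
and denote its total mass by $|\mu_t|$.

\medskip\noindent
{\bf Result 2.} {\it Assume (A1)--(A3), and let $J$ be a bounded interval of positive length. In the trap,
\begin{equation}
\Prob(Y_0\in A_0,\,Y_t\in A_1,\,Q_t\in tq+J)
=\frac{e^{-tI_\infty(q)}\int_Je^{-hs}ds}{Z(v_h)}\,\big[\mu_t(A_0\times A_1)+o(|\mu_t|)\big],
\label{sharp}
\end{equation}
uniformly in Borel sets $A_0,A_1$ and in $q$ in compact sets. The same holds on the ring if $\theta>0$, for $q$ in compact subsets of $(-\sigma-\theta,\,q_++\theta)$.}

\medskip
The uniformity includes the singular points $q=-\sigma$ and $q=q_+$, so (\ref{sharp}) also describes how they are rounded at finite $t$. For fixed $q$, the formula factorizes. This is the third result.

\medskip\noindent
{\bf Result 3.} {\it In Result 2, for fixed $q$, we may replace $\mu_t$ by $f_0(y_0)f_1(y)\,dy_0\,dy$, where
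\begin{equation}
\begin{array}{lll}
-\sigma<q<q_+:\quad & f_0=p\,e^{hU_+}, & f_1=e^{-(1+h)U_-}/\sqrt{4\pi\sigma t},\\[3pt]
q\le-\sigma: & f_0=p\,e^{-U_+}, & f_1=\varphi_t(U_--|E_t|),\\[3pt]
q\ge q_+: & f_0=p\,e^{\beta'U_+}\varphi_t(U_+-E_t),\quad & f_1=e^{-(1+\beta')U_-}.
\end{array}
\label{product}
\end{equation}
In particular, given $Q_t\in tq+J$, the laws of $Y_0$ and $Y_t$ approach the normalized $f_0$ and $f_1$ in total variation.}

\medskip
The fourth result shows that neither (A2) nor (A3) can be dropped.

\medskip\noindent
{\bf Result 4.} {\it (a) In a trap satisfying (A1) and (A2), $Q_t/t$ satisfies the LDP with rate function $I_\infty$ if and only if (A3) holds.

(b) Let $d=1$, $U(y)=y^2(2+\cos y)$, and $p\propto e^{-U}$. Then $t^{-1}\log\E\,e^{hW_t}\to\lambda(h)$ for all real $h$, and $t^{-1}\log\E\,e^{hQ_t}\to\lambda(h)$ for $|h|<3/2$.}

\medskip
The potential in (b) is even, is at least $y^2$, and satisfies (A1) and (A3). By the G\"artner-Ellis theorem, the rate of $Q_t/t$ is $I_0$ on $(-2\sigma,4\sigma)$. The ordinary fluctuation theorem therefore holds for $|q|<2\sigma$. The general formula of Ref.~\cite{BJMS}, whose assumptions are met, predicts that it fails for $|q|>\sigma$. That formula is thus false without a further hypothesis such as (A2).

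\subsection{The zero inverse temperature and the Zon-Cohen singularity}

At finite $\theta$, the Zon-Cohen singularities are kinks of (\ref{cgf}), at which the slope jumps by $\theta$. Take $\beta'=1$ and consider $I_\theta(-q)-I_\theta(q)$ for $q\ge0$. This function equals $q$ for $q\le\sigma$. It takes the van Zon-Cohen plateau value $2\sigma$ for $3\sigma\le q\le\sigma+\theta$, and it equals $q-\theta$ for $q\ge3\sigma+\theta$. So the plateau exists exactly when $\theta>2\sigma$, that is, when the depth exceeds twice the mean work. In the far tail the slope of the ordinary theorem returns, with an offset $-\theta$.

The first line of (\ref{product}) consists of the canonical distributions of Ref.~\cite{Nemoto}, now with convergence in total variation. That reference, which takes $t\to\infty$ first, finds a negative inverse temperature for $q<-\sigma$, so that the particle ends at the top of the potential. For $\theta>0$ the picture is different. When $-\sigma-\theta<q<-\sigma$, the inverse temperature $1+h$ sticks at zero. The particle ends on the shell $U_-=t(-\sigma-q)+O(\sqrt t)$, with a density that depends on $U_-$ only. Its energy reaches the depth of the potential only for $q\le-\sigma-\theta$. Similar boundary condensation is known for stochastic bridges \cite{SE} and for a harmonically confined particle \cite{Carollo}.

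The prefactors are not universal. Let $U=c|y|^\alpha$ outside a ball, with $\alpha>1$, and let $\omega_d$ be the volume of the unit ball. For $q<-\sigma$, polar coordinates give
\begin{equation}
\int f_1\,dy\sim\frac{d\,\omega_d}{\alpha\,c^{d/\alpha}}\,|E_t|^{d/\alpha-1},
\end{equation}
which is the density of states of the trap. The prefactor thus changes from $t^{-1/2}$ to $t^{d/\alpha-1}$ at $q=-\sigma$. For $q>q_+$ and $p\propto e^{-\beta'(U-v'\cdot y)}$ with $v'\ne-v$, we have $p\,e^{\beta'U_+}\propto e^{\beta'(v+v')\cdot y}$. Maximizing this over the shell gives
\begin{equation}
\log\int f_0\,dy\sim\beta'|v+v'|\,(E_t/c)^{1/\alpha}.
\end{equation}
On this branch the rate function is approached only at the slow rate $t^{1/\alpha-1}$.

\section{Derivation}
\label{derivation}

A spectral gap controls trajectories whose end points stay in a fixed compact set. We need end points with energies of order $t$, whose probabilities are exponentially small. We first prove the gap and then extend it to such end points. Constants never depend on $t$ or $L$.

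\subsection{The largest eigenvalue problem}

For $z=h+ik$, let $S_t^zg(y)=\E_y[e^{zW_t}g(Y_t)]$. The generator is $\mathcal L_z=\nabla^2+(v-\nabla U)\cdot\nabla+z\,v\cdot\nabla U$. Integration by parts gives
\begin{equation}
(f,\mathcal L_zg)=\int\big[-\nabla f\cdot\nabla g+(1+z)f\,v\cdot\nabla g+z\,g\,v\cdot\nabla f\big]dm .
\label{form}
\end{equation}
No derivative of $U$ remains. Up to sign, this is a closed sectorial form on $H^1(m)$, with periodic functions on the ring. It is holomorphic in $z$, and its sector does not depend on $L$. It therefore defines an analytic semigroup on $L^2(m)$ with $\|S_t^z\|\le e^{Ct}$, and $S_1^z$ is norm continuous in $z$ \cite{Kato}.

This semigroup agrees with the expectation above by the Feynman-Kac formula. In the trap, we apply that formula in balls with Dirichlet conditions and let the radius grow. This is allowed because $C_c^\infty$ is a form core and a gradient diffusion with a finite invariant measure does not explode. In particular $|S_t^zg|\le S_t^h|g|$. The transpose of $\mathcal L_z$ is obtained by the substitution $(z,v)\to(-1-z,-v)$.

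By (A2), $S_1^z$ is compact. For real $h$ it is positivity improving. The Perron-Frobenius theorem then says that its spectral radius $e^\Lambda$ is a simple eigenvalue, that it strictly dominates the rest of the spectrum, and that it is the only eigenvalue with a positive eigenfunction. We denote the positive right and left eigenfunctions by $r$ and $\ell$, and set $\Pi g=r\,(\ell,g)/(\ell,r)$.

In the trap, substitution into (\ref{form}) shows that, for every complex $z$,
\begin{equation}
r_z=e^{zv\cdot y},\qquad\ell_z=e^{(1+z)v\cdot y}
\label{eigen}
\end{equation}
are right and left eigenfunctions with eigenvalue $\lambda(z)$. They lie in $H^1(m)$ by (A1), and $(\ell_z,r_z)=Z(v_z)$. Thus $\Lambda=\lambda(h)$. We write $\Pi_z$ for the corresponding projection.

\medskip\noindent
{\bf Lemma 1.} {\it Fix real $h$. In both geometries, $\Lambda=\lambda(h)+o(1)$. Moreover, there are $C,\delta,\kappa>0$ and a normalization of $r$ and $\ell$ such that
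\begin{equation}
\|e^{-t\Lambda}S_t^h-\Pi\|\le Ce^{-\delta t},\qquad C^{-1}e^{-\kappa|y|}\le r(y),\ \ell(y)\le Ce^{\kappa|y|}.
\label{gap}
\end{equation}}

For the trap this has just been shown. The ring is treated in Appendix~\ref{appA}.

\medskip\noindent
{\bf Lemma 2.} {\it In the trap, let $h$ range over a compact set and let $|k|\le k_1$. There are $k_0,C,\delta>0$ such that $Z(v_z)\ne0$ for $|k|\le k_0$, and
\begin{equation}
\big\|S_t^z-1_{|k|\le k_0}\,e^{t\lambda(z)}\Pi_z\big\|\le Ce^{t[\lambda(h)-\delta]}.
\label{cgap}
\end{equation}}

{\it Proof.} Near the real axis, $S_1^z$ has one simple eigenvalue close to $e^{\lambda(h)}$, and the rest of its spectrum lies in a smaller disk. By (\ref{eigen}), this eigenvalue is $e^{\lambda(z)}$. This gives (\ref{cgap}) for $|k|\le k_0$.

By norm continuity and compactness of the parameter set, it remains to show that the spectral radius of $S_1^z$ is below $e^{\lambda(h)}$ for $k\ne0$. Suppose that $\mathcal L_zu=\nu u$ with ${\rm Re}\,\nu\ge\lambda(h)$. Then $e^{{\rm Re}\,\nu}|u|\le S_1^h|u|$. Pairing with $\ell_h$ shows that this is an equality and that ${\rm Re}\,\nu=\lambda(h)$. Hence $u=r_h\chi$, where $|\chi|$ is constant. By elliptic regularity $\chi\in W^{2,2}_{\rm loc}$, and
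\[
\nabla^2\chi+(v_h-\nabla U)\cdot\nabla\chi+ik(v\cdot\nabla U)\chi=i({\rm Im}\,\nu)\chi .
\]
Multiplying by $\bar\chi$ and taking the real part gives $|\nabla\chi|^2=0$. Then $v\cdot\nabla U$ is constant, which contradicts (A1). $\square$

\subsection{Factorization at energies of order $t$}

The next lemma replaces $L^2$ norms by $L^1$ norms, up to an arbitrarily small exponential error. Its proof follows the idea of the super-Poincar\'e inequality of F.-Y. Wang \cite{Wang}.

\medskip\noindent
{\bf Lemma 3.} {\it For real $h$, every $M>0$, and $g\ge0$,
\begin{equation}
e^{-t\Lambda}\|S_t^hg\|\le C_M(\ell,g)+e^{-Mt}\|g\| .
\label{smooth}
\end{equation}
The same holds for the transpose, with $r$ in place of $\ell$. In the trap, $C_M$ is uniform for $h$ in compact sets.}

\medskip
{\it Proof.} In a fixed ball, the $L^2$ norm is at most an arbitrarily small multiple of the $L^2$ norm of the gradient plus a constant times the $L^1$ norm. We combine this with (A2) and the lower bound on $\ell$ in (\ref{gap}). For every $\epsilon>0$ and $u\ge0$, we obtain
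\[
\|u\|^2\le\epsilon\|\nabla u\|^2+C_\epsilon(\ell,u)^2 .
\]
Take $u_t=e^{-t\Lambda}S_t^hg$, for which $(\ell,u_t)=(\ell,g)$. By (\ref{form}), and with $\epsilon$ small enough,
\[
\frac{d}{dt}\|u_t\|^2\le-\|\nabla u_t\|^2+C\|u_t\|^2\le-2M\|u_t\|^2+C_M'(\ell,g)^2 .
\]
Integration gives (\ref{smooth}). $\square$

\medskip
Let $R_t$ be $S_t^h-e^{t\Lambda}\Pi$, or the operator in (\ref{cgap}). In either case $R_t=S_{t/3}^zR_{t/3}S_{t/3}^z$. We use Lemma 1 or 2 for the middle factor. For the outer factors we use $|S^zg|\le S^h|g|$ and Lemma 3. After renaming $\delta$ and $M$, we find
\begin{equation}
|(f,R_tg)|\le C_Me^{t(\Lambda-\delta)}\big[(|f|,r)+e^{-Mt}\|f\|\big]\big[(\ell,|g|)+e^{-Mt}\|g\|\big].
\label{key}
\end{equation}
Here $M$ is arbitrary, and $\delta>0$ does not depend on $M$.

Now fix $K$, and let $A_0,A_1\subset\{U\le Kt\}$. By (A1), $|y|=o(t)$ on these sets, so $r$ and $\ell$ are $e^{o(t)}$ there. Take $f=p\,e^U1_{A_0}$ and $g=1_{A_1}$, whose norms are at most $e^{Ct}$. We write $p(A_0)=\int_{A_0}p\,dy$. Then (\ref{key}) gives, for each real $h$ and every $M$,
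\begin{equation}
\E[e^{hW_t};Y_0\in A_0,Y_t\in A_1]=e^{t\lambda(h)+o(t)}\,p(A_0)\,m(A_1)+O(e^{-Mt}),
\label{factor}
\end{equation}
uniformly in $A_0$ and $A_1$. We have not used (A3) so far.

\subsection{Derivation of Result 1}

We first check exponential tightness. By (\ref{init}), $\Prob(U(Y_0)>Kt)\le Ce^{-\beta'Kt/2}$. By the Schwarz inequality,
\[
\Prob(U(Y_0)\le Kt,\,U(Y_t)>K't)\le\|p\,e^U1_{U\le Kt}\|\,\|S_t^0\|\,m(U>K't)^{1/2}\le Ce^{C_Kt-K't/4}.
\]
Once both energies are $O(t)$, (\ref{factor}) with $h=\pm1$ and Chebyshev's inequality control $W_t/t$.

Next, take $A_0=\{|U/t-a|<\epsilon\}$ and $A_1=\{|U/t-b|<\epsilon\}$. If $a$ or $b$ lies outside $[0,\theta]$, one of these sets is empty for small $\epsilon$ and large $t$. Otherwise, both sets have volume $e^{o(t)}$. The upper bound follows from (A1). For the lower bound, $A_0$ contains a fixed ball if $a=0$. If $a>0$, it contains a shell $\{(a-2\eta)t<U<(a-\eta)t\}$, to which (A3) applies. The same holds for $A_1$. Hence
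\[
\log[p(A_0)m(A_1)]=-t[\beta'a+b+O(\epsilon)]+o(t).
\]
The additive error in (\ref{factor}) is therefore negligible. So, conditionally on $Y_0\in A_0$ and $Y_t\in A_1$, the scaled cumulant generating function of $W_t$ is $\lambda(h)$ for every real $h$. By the G\"artner-Ellis theorem, the conditional law of $W_t/t$ satisfies the LDP with rate function $I_0$.

We have thus computed the exponential rate of every small box. Together with exponential tightness, this proves (\ref{triple}); see Theorem 4.1.11 and Lemma 1.2.18 of Ref.~\cite{DZ}.

By the contraction principle, $I_\theta(q)$ is the minimum of (\ref{triple}) under the constraint $w+a-b=q$. Since $I_0'(-\sigma)=-1$ and $I_0'(q_+)=\beta'$, the unique minimizer is (\ref{star}). This gives (\ref{five}) and the concentration statement.

For $\theta<\infty$, we may take $A_0$ and $A_1$ in (\ref{factor}) to be the whole ring, which verifies the moment condition of Varadhan's lemma. That lemma gives (\ref{cgf}). $\square$

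\subsection{Derivation of Results 2 and 3}

We treat the trap here and the ring in Appendix~\ref{appB}. We introduce
\begin{equation}
N_t=W_t-v\cdot(Y_0+Y_t),\qquad\text{so that}\qquad Q_t=N_t+U_+(Y_0)-U_-(Y_t).
\label{N}
\end{equation}
The point of this choice is that $N_t$, $Y_0$, and $Y_t$ are asymptotically independent up to a factor $1+o(1)$, even in the large deviation regime. We prove this by the spectral method for local limit theorems \cite{HH}, with (\ref{key}) as the input.

{\it Step 1: the law of $N_t$.} Put $m_-(A)=\int_Ae^{-U_-}dy$ and $n_t(x)=\varphi_t(x-\sigma t)/Z(xv/(\sigma t))$. Fix $K$, $K_1$, and $M$. We claim that, uniformly for $A_0,A_1\subset\{U\le Kt\}$ and $|x|\le K_1t$,
\begin{equation}
\Prob(Y_0\in A_0,Y_t\in A_1,N_t\in x+J)=[1+o(1)]\,p(A_0)\,m_-(A_1)\int_{x+J}n_t(s)\,ds+O(e^{-Mt}).
\label{llt}
\end{equation}
If $p(A_0)m_-(A_1)<e^{-2Mt}$, this follows from (\ref{factor}) with $h=0$. We may therefore assume the opposite inequality.

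In this step only, define $h$ by $x=\sigma(1+2h)t$. We apply (\ref{key}) with $z=h+ik$ to
\[
f=p\,e^{U-zv\cdot y}1_{A_0},\qquad g=e^{-zv\cdot y}1_{A_1}.
\]
By (\ref{eigen}), $(f,r_z)=(|f|,r_h)=p(A_0)$ and $(\ell_z,g)=(\ell_h,|g|)=m_-(A_1)$. Choosing the constant $M$ of (\ref{key}) large enough, we obtain, for bounded $k$,
\[
\E[e^{zN_t};Y_0\in A_0,Y_t\in A_1]=p(A_0)m_-(A_1)\,e^{t\lambda(h)}
\Big[1_{|k|\le k_0}\frac{e^{ikx-\sigma tk^2}}{Z(v_z)}+O(e^{-\delta t})\Big].
\]
Consider the positive measure
\[
\rho_t(ds)=\frac{\sqrt{4\pi\sigma t}\;Z(v_h)}{e^{t\lambda(h)}\,p(A_0)\,m_-(A_1)}\;\E[e^{hN_t};Y_0\in A_0,Y_t\in A_1,N_t-x\in ds].
\]
Its Fourier transform is
\[
\sqrt{4\pi\sigma t}\,\big[1_{|k|\le k_0}\,e^{-\sigma tk^2}Z(v_h)/Z(v_z)+O(e^{-\delta t})\big].
\]
Tested against continuous functions of compact support, this tends to $2\pi$ times the Dirac mass at $k=0$. Hence $\int\psi\,d\rho_t\to\int\psi\,ds$ for every continuous integrable $\psi$ whose Fourier transform has compact support. For positive measures, this implies vague convergence to Lebesgue measure (Ref.~\cite{Breiman}, Sec.~10.2).

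Therefore $\int_Je^{-hs}\rho_t(ds)=[1+o(1)]\int_Je^{-hs}ds$. This is (\ref{llt}), in view of the identity
\begin{equation}
\varphi_t(x'-\sigma t)=e^{t\lambda(h)-hx'}\,\varphi_t\big(x'-\sigma(1+2h)t\big),
\label{tilt}
\end{equation}
which holds for all real $x'$ and $h$. The estimate is uniform because the argument applies along any sequence of admissible $A_0$, $A_1$, and $x$.

{\it Step 2: the law of $Q_t$.} We cut $A_0$ and $A_1$ into $O(t/\eta)$ slices on which $U_+$ and $U_-$, respectively, vary by at most $\eta$. On each pair of slices, (\ref{N}) places the event $Q_t\in tq+J$ between two events of the form (\ref{llt}). Their intervals are $J$ shrunk and $J$ enlarged by $2\eta$. The derivative of $\log n_t$ is bounded for $|x|\le K_1t$, so the two bounds agree up to a factor $1+O(\eta)$.

We sum over the $O(t^2/\eta^2)$ pairs, let $t\to\infty$, and then let $\eta\to0$. For $A_0,A_1\subset\{U\le Kt\}$, the left-hand side of (\ref{sharp}) equals
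\begin{equation}
[1+o(1)]\int_Jds\int_{A_0\times A_1}p(y_0)\,e^{-U_-(y)}\,n_t\big(tq+s-U_+(y_0)+U_-(y)\big)\,dy_0\,dy+O(e^{-Mt}),
\label{conv}
\end{equation}
with $M$ as large as we wish.

{\it Step 3: simplification.} From now on, $h$ is as in Result 2. To prove uniformity in $q$, it suffices to argue along a convergent sequence of values of $q$. Put $\xi=E_t-U_+(y_0)+U_-(y)$. By (\ref{tilt}), the integrand of (\ref{conv}) is
\begin{equation}
e^{-tI_\infty(q)-hs}\;p(y_0)e^{hU_+(y_0)}e^{-(1+h)U_-(y)}\;\frac{\varphi_t(\xi+s)}{Z\big(v_h+(\xi+s)v/(\sigma t)\big)} .
\label{integrand}
\end{equation}
We need three bounds.

First, $|\mu_t|\ge e^{-o(t)}$. Indeed, $E_t=t(a_*-b_*)$ and $(\beta'-h)a_*=(1+h)b_*=0$. So the density (\ref{mu}) is at least $e^{-O(\epsilon)t}$ where $U(y_0)/t$ and $U(y)/t$ are within $\epsilon$ of $a_*$ and $b_*$. This set has volume $e^{o(t)}$ by (A3).

Second, we may discard the region where $U(y_0)$ or $U(y)$ exceeds $Kt$, for $K$ large. For the true probability, this follows from exponential tightness. For $\mu_t$, we use $\xi^2/(4\sigma t)\ge|\xi|-\sigma t$ and
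\[
(\beta'-h)a+(1+h)b+|a-b|\ge(a+b)/2\qquad(a,b\ge0).
\]
Together with (\ref{init}) and (A1), these bound the density (\ref{mu}) by $e^{Ct-[U(y_0)+U(y)]/4}$.

Third, on the remaining region, which has polynomial volume, $p\,e^{hU_+}e^{-(1+h)U_-}\le e^{o(t)}$, because $-1\le h\le\beta'$. So the part $|\xi|>\epsilon t$ has exponentially small $\mu_t$ measure. Its contribution to (\ref{conv}) is likewise exponentially smaller than $e^{-tI_\infty(q)}$.

For $|\xi|\le\epsilon t$, the last factor of (\ref{integrand}) equals $[1+O(\epsilon)+o(1)]\,\varphi_t(\xi)/Z(v_h)$. We take $M>I_\infty(q)$ and let $\epsilon\to0$. This proves (\ref{sharp}). $\square$

{\it Result 3.} For $-\sigma<q<q_+$, both $p\,e^{hU_+}$ and $e^{-(1+h)U_-}$ are integrable, and dominated convergence gives the claim.

For $q\le-\sigma$, put $\zeta=U_-(y)-|E_t|$. The region $|\zeta|>\epsilon t$ is exponentially small for the product measure. It is also exponentially small for $\mu_t$, since there $|\xi|>\epsilon t/2$ or $|U_+(y_0)|>\epsilon t/2$. For $|\zeta|\le\epsilon t$, the ratio of the two densities is
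\[
\exp\frac{2\zeta U_+(y_0)-U_+(y_0)^2}{4\sigma t}\le e^{\epsilon|U_+(y_0)|/(2\sigma)} .
\]
The right-hand side is integrable against $p\,e^{-U_+}$ for small $\epsilon$. For fixed $y_0$, the ratio tends to one uniformly in $\zeta$, as $t\to\infty$ and then $\epsilon\to0$. Dominated convergence completes this case. For $q\ge q_+$, we exchange the roles of $y_0$ and $y$. $\square$

Result 4 is proved in Appendix~\ref{appC}.

\section{Concluding remarks}
\label{remarks}

We have shown that the ordinary and the extended fluctuation theorem are the two ends of one family, indexed by the ratio $\theta$ of depth to time. The rate function is the same for all potentials in our class, while the prefactor records the density of states. On the linear branches, the singularity is produced by an end point at zero inverse temperature.

Some cases remain open. On the ring we have only logarithmic accuracy for $\theta=0$ and on the two outer branches of (\ref{five}). There the relevant trajectories reach the top of the potential, and the prefactor should depend on its shape. We have also not treated inertia or potentials of linear growth.

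\appendix

\section{Derivation of Lemma 1 on the ring}
\label{appA}

{\it Uniform form of (A2).} Let $X(y)=y/\sqrt{1+|y|^2}$. Integration by parts gives
\[
\int|u|^2\,X\cdot\nabla U\,dm\le\int\nabla\cdot(|u|^2X)\,dm\le2\|u\|\|\nabla u\|+d\|u\|^2 .
\]
On the ring, the omitted terms at $\pm L$ have the favorable sign. By (\ref{force}), $X\cdot\nabla U$ is bounded below and tends to infinity. So (A2) holds in the trap, and on the ring with $R$ independent of $L$.

{\it Spectral gap.} We extend functions on the ring by zero to $\mathbb R$. Take $\zeta$ outside a closed sector that contains all the numerical ranges in its interior. Let $g_L\to g$ weakly in $L^2(m)$, and let $u_L$ be the resolvent of the ring at $\zeta$ applied to $g_L$.

By (\ref{form}), $u_L$ is bounded in $H^1(m)$ on $[-L,L]$. By the uniform (A2) and Rellich's theorem, every subsequence has a further subsequence that converges strongly in $L^2(m)$. The limit lies in $H^1(m)$ and solves the resolvent equation of the trap against test functions in $C_c^\infty$. It is therefore the resolvent of the trap applied to $g$.

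Since that resolvent is compact, the resolvents converge in norm. The contour integral for an analytic semigroup then shows that $S_1^h$ converges in norm. Perturbation theory for an isolated eigenvalue \cite{Kato} gives $\Lambda\to\lambda(h)$ and the first bound in (\ref{gap}). It also allows us to normalize $r$ and $\ell$ so that they converge to $r_h$ and $\ell_h$ in $L^2(m)$. They are bounded in $H^1(m)$ by the eigenvalue equation, so the convergence is locally uniform.

{\it Bounds on the eigenfunctions.} The function $r$ is positive and $C^1$ on the ring, and it is $C^2$ away from $\pm L$. Take $\kappa\ge|hv|+1$. By (\ref{force}), there is $R$, independent of $L$, such that
\[
(\mathcal L_h-\Lambda)e^{\kappa|y|}<0<(\mathcal L_h-\Lambda)e^{-\kappa|y|}\qquad(R\le|y|<L).
\]
Since $(\mathcal L_h-\Lambda)r=0$, the function $re^{-\kappa|y|}$ has no local maximum in $R<|y|<L$. It has none at the point $\pm L$ either, because its logarithmic derivative jumps upward by $2\kappa$ there. So its maximum over $|y|\ge R$ is attained at $|y|=R$, where $r$ converges.

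In the same way, the minimum of $re^{\kappa|y|}$ over $|y|\ge R$ is attained at $|y|=R$. This proves the bounds on $r$. Those on $\ell$ follow by transposition. $\square$

The stationary density at inverse temperature $\beta'$ and velocity $v'$ is proportional to $e^{-\beta'U}\ell$. Here $\ell$ is the left eigenfunction at $h=0$ for the potential $\beta'U$ and the velocity $\beta'v'$. By (\ref{gap}) and (A1), this density satisfies (\ref{init}).

\section{Derivation of Result 2 on the ring}
\label{appB}

We extend $p$ by $e^{-\beta'U}$ outside $[-L,L]$ and renormalize it by a factor $1+o(1)$. This gives an initial density for the trap that satisfies (\ref{init}). We use it to define $\mu_t$ and $f_0$. The two processes agree until the first time $\tau$ at which $|Y|\ge L$. Since $|\mu_t|\ge e^{-o(t)}$, it suffices to show, in both geometries, that
\begin{equation}
\Prob(\tau\le t,\ Q_t\in tq+J)\le e^{-t[I_\infty(q)+c]}\qquad\text{for some }c>0 .
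\label{top}
\end{equation}

For a velocity $u$, let
\[
\Phi(y)=\int_0^y dx\,e^{U(x)-ux}\int_0^x dx'\,e^{-U(x')+ux'} .
\]
Then $\Phi\ge0$ and $\Phi''+(u-U')\Phi'=1$. Because $U$ is even and eventually increasing, $\Phi(y)\le Ce^{U(y)+C|y|}$. By (A3), $\Phi(\pm L)\ge e^{U(L)[1-o(1)]}$. Dynkin's formula gives
\begin{equation}
\Prob_y^u(\tau\le t)\le\frac{\Phi(y)+t}{\min\Phi(\pm L)} .
\label{dynkin}
\end{equation}
If $\theta=\infty$, we take $u=v$. Then (\ref{dynkin}) is superexponentially small for $U(y)\le Kt$, and (\ref{top}) follows.

Let $\theta<\infty$, so that $L=o(t)$. In the stated range of $q$, the minimizer (\ref{star}) is the same in both geometries. It satisfies $w_*=\sigma(1+2h)$ and $a_*+b_*<\theta$. By Result 1, we may restrict (\ref{top}) to the event that the triple is within $\epsilon$ of the minimizer. On this event,
\[
1\le e^{-thw_*+O(\epsilon)t}\,e^{hW_t}r(Y_t).
\]
We stop the martingale $e^{hW_s-s\Lambda}r(Y_s)$ at $\tau$ and apply Girsanov's theorem up to $\tau$, as in (\ref{girs}). With $A_0=\{|U/t-a_*|<\epsilon\}$, the probability of the restricted event is at most
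\[
e^{-tI_0(w_*)+O(\epsilon)t}\;p(A_0)\,\sup_{y\in A_0}\Prob_y^{v_h}(\tau\le t)
\le e^{-t[I_0(w_*)+\beta'a_*+\theta-a_*-O(\epsilon)]} .
\]
The last bracket equals $I_\infty(q)+(\theta-a_*-b_*)-O(\epsilon)$. This proves (\ref{top}). $\square$

\section{Derivation of Result 4}
\label{appC}

{\it Part (a).} Sufficiency is Result 1. If (A3) fails, there are $\epsilon,c>0$ and a sequence $t\to\infty$ along which
\[
{\rm vol}\{t<U<(1+\epsilon)t\}\le e^{-ct}.
\]
Put $b=1+\epsilon/2$ and $q=-\sigma-b$. The unique minimizer for this $q$ is $(-\sigma,0,b)$. By (\ref{factor}) with $h=-1$, a small neighborhood of this point has probability at most $e^{-t[I_\infty(q)+c/2]}$ along the sequence.

The upper bound in the LDP (\ref{triple}) does not use (A3). Outside the neighborhood, it gives a rate strictly larger than $I_\infty(q)$ on the set $|w+a-b-q|\le\eta$, for small $\eta$. So the lower bound of the LDP for $Q_t/t$ fails at $q$. $\square$

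{\it Part (b).} Let $\pi\propto e^{-U+v_hy}$ be the stationary law for the velocity $v_h$. Below, $\E_\pi$ and $\Prob_x$ refer to this velocity. By (\ref{girs}),
\[
\E\,e^{hQ_t}=Ce^{t\lambda(h)}\,\E_\pi\exp\{h[U(Y_0)-U(Y_t)]+\text{a linear function of }(Y_0,Y_t)\}.
\]
For $W_t$ the bracket is absent. In that case the last expectation is bounded above by the Schwarz inequality. In both cases it is bounded below by Jensen's inequality.

It remains to bound the expectation for $Q_t$ by a power of $t$. By reversibility, it is at most
\[
2\,\E_\pi\big[e^{|h|[U(Y_t)-U(Y_0)]+C|Y_t|};\ U(Y_0)\le U(Y_t)\big].
\]
Since $|h|<3/2$, we can choose $\rho<1$ with $|h|(1-\rho^2/3)<1$. If $|Y_0|\ge\rho|Y_t|$, then $U(Y_0)\ge\rho^2U(Y_t)/3$. This part of the expectation is therefore bounded in $t$.

For the other part, we estimate the probability of crossing one barrier. Let $x$ be a large positive point with $\cos x=-1$, and let $x^+$ be the next point with $\cos x^+=1$. Then
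\[
\pi([x,x+0.1])\ge e^{-1.1x^2},\qquad\pi([x^+-0.1,x^++0.1])\le e^{-2.95x^2}.
\]
The drift near $x^+$ is $O(x^2)$. So, after hitting $x^+$, the particle stays within $0.1$ of it for a time $c/x^2$ with probability at least $1/2$. Comparison with the stationary occupation time gives
\[
\Prob_\pi(\text{hit }x^+\text{ by time }t)\le(t+1)e^{-2.9x^2}.
\]
A path from $x$ to $x^+$ passes through every point of $[x,x+0.1]$. Hence
\[
\Prob_x(\text{hit }x^+\text{ by time }t)\le(t+1)e^{-x^2}.
\]
The same holds on the negative axis.

Suppose now that $|Y_0|<\rho|Y_t|$ and $n\le|Y_t|<n+1$. The integrand is then at most $e^{Cn^2}$. The path must cross at least $cn$ barriers in succession, all beyond distance $\rho n$ from the origin. By the strong Markov property, this has probability at most $2[(t+1)e^{-\rho^2n^2}]^{cn}$ whenever the bracket is below one.

For $n^2\ge C_1\log t$, with $C_1$ large, the probability is at most $e^{-c'n^3}$, and the sum over such $n$ is bounded. For smaller $n$, the integrand is at most a power of $t$. $\square$

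\end{document}
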